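\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Regularity of Lorentzian Optimal Transport]{Focusing of Geodesics and the Regularity of Lorentzian Optimal Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether optimal transport maps between smooth positive densities on a spacetime are continuous. In general they are not. On every globally hyperbolic spacetime, and for every cost given by an increasing, strongly concave function of the time separation $\ell$, jumps of codimension one occur inside any open set, between domains that are uniformly convex with respect to the cost. For the standard cost $-\ell^q/q$ with $0<q<1$, we show that continuity forces the connecting geodesics to focus. If the tidal curvature is at most $K$, continuity requires $K\ell^2\geq \ell_q^2$, where $\ell_q$ is the first positive root of $2t\cot t=q$. This bound is sharp. In constant curvature it is necessary and sufficient for all optimal maps between convex domains to be smooth. Thus regularity fails at every scale in Minkowski and de Sitter space, and holds in anti-de Sitter space exactly beyond an explicit proper time.
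\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Eckstein-Miller \cite{EM} and McCann \cite{Mc} introduced the problem of coupling two probability measures on a spacetime so as to maximize the average of $\ell^q$, where $\ell$ is the time separation. The case $q=1$ was developed by Suhr \cite{Su} and Kell-Suhr \cite{KS}. For $0<q<1$ the problem plays the role that quadratic transport plays in Riemannian geometry. It encodes the strong energy condition \cite{Mc} and the Einstein equations (Mondino-Suhr \cite{MS}), and it underlies the synthetic theory of Cavalletti-Mondino \cite{CM}. More general concave functions of $\ell$ were recently considered by Ohanyan-S\'alamo Candal \cite{OS}.

Optimal maps in this setting exist and are unique under natural hypotheses \cite{Mc}. Their regularity is much less understood. Metsch has studied the semiconvexity of the potentials \cite{Me1,Me2} and their $C^{1,1}$ regularity at intermediate times \cite{Me3}. To our knowledge, it has not been decided for any spacetime whether the optimal map between smooth positive densities on convex domains must be continuous.

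For Riemannian manifolds this question has a well-known answer. Optimal maps between convex Euclidean domains are smooth by the work of Caffarelli \cite{Ca}. For other costs, smoothness is governed by the condition of Ma-Trudinger-Wang \cite{MTW,TW}, which Loeper \cite{Lo} showed to be necessary and Kim-McCann \cite{KM} identified as a curvature condition for a metric of split signature. Near the diagonal, the Ma-Trudinger-Wang tensor of the squared distance reduces to the sectional curvature \cite{Lo}. One might therefore expect Minkowski space to behave like Euclidean space, and a sign condition on the timelike curvature to give regularity in general.

In this paper, we show that both expectations are wrong, and we identify the condition that replaces them.

Three terms, made precise in Section \ref{sec:background}, appear in the statements. A pair of compact smooth domains $(X,Y)$ is \emph{admissible} if every point of $Y$ is in the chronological future of every point of $X$, away from the cut locus. It is \emph{convex} if each domain is uniformly convex with respect to the cost. It is \emph{irregular} if it carries smooth positive densities whose optimal map is discontinuous on a set of positive $(n-1)$-dimensional measure, in a way that survives perturbation of the densities.

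Our first result says that no assumption on the spacetime, and no choice of concave cost, gives regularity at short range.

\begin{theorem}\label{thm:main1}
Suppose that $M$ is a globally hyperbolic spacetime of dimension $n\geq2$, and let $c=-\phi(\ell)$, where $\phi$ is smooth on $(0,\infty)$ and $\phi'>0>\phi''$. Then every nonempty open subset of $M$ contains a convex admissible pair that is irregular.
\end{theorem}

For the standard costs we can say how far the failure extends. Given $0<q<1$, let $\ell_q\in(0,\pi/2)$ be the solution of
\[
2\ell_q\cot\ell_q=q .
\]
The number $\ell_q$ decreases from $\pi/2$ to about $1.166$ as $q$ increases from $0$ to $1$. Our sign convention for the tidal curvature is fixed in Section \ref{sec:jacobi}. It is positive when neighboring freely falling particles attract.

\begin{theorem}\label{thm:main2}
Let $c=-\ell^q/q$ with $0<q<1$, and let $(X,Y)$ be an admissible pair in a globally hyperbolic spacetime. Suppose that there are interior points $x\in X$ and $y\in Y$ such that the tidal curvature along the maximizing geodesic from $x$ to $y$ is at most $K$, and
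\[
K\,\ell(x,y)^2<\ell_q^2 .
\]
Then $(X,Y)$ is irregular.
\end{theorem}

In particular, every admissible pair is irregular when the tidal curvature is nonpositive. Our last result shows that the constant $\ell_q$ cannot be improved, and answers the regularity question for convex admissible pairs in constant curvature.

\begin{theorem}\label{thm:main3}
Let $c=-\ell^q/q$ with $0<q<1$. Suppose that $M$ is a globally hyperbolic spacetime of constant tidal curvature $K$, and that $(X,Y)$ is a convex admissible pair. The following are equivalent.
\begin{enumerate}
\item[(i)] For all smooth positive probability densities on $X$ and $Y$, the optimal map is continuous.
\item[(ii)] For all such densities, the optimal map is a smooth diffeomorphism from $X$ onto $Y$.
\item[(iii)] $K\ell^2\geq\ell_q^2$ on $X\times Y$.
\end{enumerate}
\end{theorem}

Minkowski space has $K=0$ and de Sitter space has $K<0$, so (iii) never holds there. In anti-de Sitter space with $K=1$, it holds precisely when all the time separations lie in $[\ell_q,\pi)$. Such pairs exist (Example \ref{ex:ads}).

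\begin{remark}
On an admissible pair, the partial regularity theorem of De Philippis-Figalli \cite[Theorem 1.3]{DF} shows that the optimal map between smooth positive densities is smooth outside a closed null set. Theorems \ref{thm:main1} and \ref{thm:main2} show that this exceptional set can have codimension one. They owe nothing to the singularities of $\ell$ on the light cone or the cut locus, since the cost is smooth on $X\times Y$. We do not treat the exponent $q=1$, for which optimal maps need not be unique. In variable curvature we obtain only a necessary condition for regularity.
\end{remark}

\subsection{Relation to the Riemannian Theory}

The main step is an exact formula for the Ma-Trudinger-Wang tensor when the target point moves along the connecting geodesic (Proposition \ref{prop:radial}). For $c=-\ell^q/q$, it shows that the tensor can be nonnegative only if
\begin{equation}\label{eq:intro}
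U\leq\frac{q}{2\ell},
\end{equation}
where $U$ is the expansion tensor at $y$ of the geodesics issuing from $x$. In flat space $U=1/\ell$, so \eqref{eq:intro} would require $q\geq2$. The Riemannian exponent $2$ is exactly borderline, which is why a sign on the curvature can decide the matter there. The Lorentzian range $q<1$ misses it by a definite amount, and the deficit must be made up by focusing accumulated along the geodesic.

The use of Jacobi fields to compute the Ma-Trudinger-Wang tensor goes back to Lee-McCann \cite{LM} and Figalli-Rifford-Villani \cite{FRV}. Section \ref{sec:constant} is a Lorentzian counterpart of the computation of Lee-Li \cite{LL} for radial costs on Riemannian space forms. The passage from a negative value of the tensor to a discontinuous map is Loeper's argument \cite{Lo}. We include it in a form that also gives the size and the stability of the singular set. For smoothness we rely on Trudinger-Wang \cite{TW}.

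\subsection{Organization}

Section \ref{sec:background} collects definitions and the known results that we use. In Section \ref{sec:radial}, we derive the focusing inequality and its consequences. In Section \ref{sec:disc}, we construct discontinuous maps and prove Theorems \ref{thm:main1} and \ref{thm:main2}. In Section \ref{sec:constant}, we compute the whole tensor in constant curvature and prove Theorem \ref{thm:main3}.

\section{Geometric Background}\label{sec:background}

\subsection{Lorentzian Costs}

Throughout, $(M,g)$ is a smooth globally hyperbolic spacetime of dimension $n\geq2$ and signature $(-,+,\dots,+)$. Let $\cR$ be the set of pairs $(x,y)$ such that $y$ is in the chronological future of $x$ and both points lie in the interior of a common maximizing geodesic segment.

By \cite[Section 2]{Mc}, the set $\cR$ is open and $\ell$ is smooth on it. Each pair in $\cR$ is joined by a unique maximizing unit speed geodesic $\gamma:[0,\ell]\to M$, along which no point is conjugate to $x$. Short timelike geodesics in a globally hyperbolic spacetime are maximizing \cite{BEE}. Hence, for every future directed timelike geodesic $\gamma$, we have $(\gamma(0),\gamma(t))\in\cR$ for all small $t>0$.

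Let $\phi$ be smooth on $(0,\infty)$ with $\phi'>0>\phi''$, and put $c=-\phi(\ell)$ on $\cR$. We identify vectors and covectors by means of $g$. With $e=\dot\gamma(0)$, the first variation formula gives $d_x\ell=g(e,\cdot)$, so
\[
p:=-d_xc=\tau e,\qquad \tau=\phi'(\ell).
\]
If $\lambda$ denotes the inverse function of $\phi'$, then
\[
y=\exp_x\big(\lambda(\tau)\,p/\tau\big),\qquad \tau=\sqrt{-g(p,p)} .
\]
It follows that $y\mapsto -d_xc(x,y)$ is injective and a local diffeomorphism on $\{y:(x,y)\in\cR\}$. Reversing time gives the same property for $x\mapsto-d_yc(x,y)$. We refer to these facts as the \emph{twist condition}.

\subsection{Admissible Pairs and Optimal Maps}

By a \emph{domain} we mean a compact subset of a coordinate chart that is the closure of a connected open set with smooth boundary.

\begin{definition}
A pair of domains $(X,Y)$ is \emph{admissible} if $X\times Y\subset\cR$. It is \emph{convex} if, in addition, the sets $-d_xc(x,Y)$ for $x\in X$ and $-d_yc(X,y)$ for $y\in Y$ are convex bodies whose boundaries have principal curvatures bounded below by a positive constant.
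\end{definition}

\begin{lemma}\label{lem:balls}
If $(\bar x,\bar y)\in\cR$, then sufficiently small closed coordinate balls about $\bar x$ and $\bar y$ form a convex admissible pair.
\end{lemma}

\begin{proof}
For $x$ near $\bar x$, the maps $y\mapsto-d_xc(x,y)$ and their inverses are uniformly bounded in $C^2$ near $\bar y$. They therefore send a sphere of small radius $r$ to a hypersurface with principal curvatures at least $C^{-1}r^{-1}-C$. The same holds with the variables exchanged.
\end{proof}

Let $(X,Y)$ be admissible, and let $\mu$ and $\nu$ be probability measures on $X$ and $Y$, with $\mu$ absolutely continuous. Every coupling of $\mu$ and $\nu$ is chronological, so the Lorentzian problem is simply to minimize $\int c\,d\pi$ over all couplings. By \cite[Theorems 5.10 and 10.28]{Vi}, the minimizer is unique and is induced by a map $T$. There are also potentials
\begin{equation}\label{eq:potentials}
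u(x)=\max_{y\in Y}\{-c(x,y)-v(y)\},\qquad v(y)=\max_{x\in X}\{-c(x,y)-u(x)\},
\end{equation}
such that $u+v+c=0$ on the support of the optimal coupling. They are Lipschitz and semiconvex in coordinates, with constants depending only on $c$, $X$ and $Y$. If $u$ is differentiable at an interior point $x$, then every maximizer $y$ in the formula for $u(x)$ satisfies
\begin{equation}\label{eq:foc}
du(x)=-d_xc(x,y).
\end{equation}
In particular, \eqref{eq:foc} holds with $y=T(x)$ for $\mu$-almost every $x$.

We say that $T$ is \emph{discontinuous at $x$} if no map that agrees with $T$ almost everywhere is continuous at $x$.

\begin{definition}\label{def:irregular}
An admissible pair $(X,Y)$ is \emph{irregular} if the following holds. For every probability measure $\mu$ with a smooth positive density on $X$, there is a probability measure $\nu$ with a smooth positive density on $Y$, and a neighborhood $\mathcal U$ of $(\mu,\nu)$ in the weak topology, with this property: whenever $(\mu',\nu')\in\mathcal U$ and $\mu'$ has a positive density, the optimal map from $\mu'$ to $\nu'$ is discontinuous on a set of positive $\mathcal H^{n-1}$ measure in the interior of $X$.
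\end{definition}

\subsection{The Ma-Trudinger-Wang Condition}

Fix $(x,y)\in\cR$. By the twist condition, the covariant Hessian $\nabla^2_xc$ at $x$ can be regarded as a function $A(p)$ of $p=-d_xc$. For $\xi,\eta\in T_xM$ with $g(\xi,\eta)=0$, set
\[
\fS(\xi,\eta)=-\frac{d^2}{ds^2}\Big|_{s=0}A(p+s\eta)(\xi,\xi).
\]
Replacing the covariant Hessian by a coordinate Hessian changes $A$ by a term linear in $p$, so $\fS$ is the tensor of \cite{MTW,Lo}. Up to a positive factor, it is the curvature of the Kim-McCann metric on the null plane determined by $\xi$ and $\eta$; see \cite{KM}.

\begin{definition}
The cost satisfies (A3w) at $(x,y)$ if $\fS(\xi,\eta)\geq0$ whenever $g(\xi,\eta)=0$.
\end{definition}

We use the following global regularity theorem of Trudinger-Wang \cite{TW}; see also \cite[Theorem 12.51]{Vi}.

\begin{theorem}\label{thm:TW}
Let $X$ and $Y$ be closures of bounded smooth domains in $\mathbb R^n$. Let $c$ be a smooth cost on $X\times Y$ that satisfies the twist condition and \textup{(A3w)}, and for which $X$ and $Y$ are uniformly convex with respect to each other. For smooth positive probability densities on $X$ and $Y$, the potential $u$ belongs to $C^\infty(X)$.
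\end{theorem}

The hypotheses are symmetric in the two variables \cite{KM}, so $v$ is smooth as well. By \eqref{eq:foc} and its analogue for $v$, the optimal map is then a smooth diffeomorphism.

\subsection{Jacobi Fields}\label{sec:jacobi}

Let $\gamma$ be a unit speed timelike geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=e$. Parallel transport identifies each $\dot\gamma(t)^\perp$ with the Euclidean space $e^\perp$, whose inner product we write as $\langle\cdot,\cdot\rangle$. The Jacobi equation takes the form
\[
V''+R(t)V=0
\]
with $R(t)$ symmetric. We call $R$ the \emph{tidal curvature}. A spacetime has \emph{constant tidal curvature $K$} if $R=K\,\mathrm{Id}$ along all such geodesics.

Let $J$ and $C$ be the matrix solutions with $J(0)=C'(0)=0$ and $J'(0)=C(0)=\mathrm{Id}$. Before the first conjugate point, define
\[
S=J^{-1}C,\qquad U=J'J^{-1}.
\]
Thus $U$ is the expansion tensor of the geodesics issuing from $x$. Wronskians are constant, so
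\begin{equation}\label{eq:wronskian}
J^TJ'=(J')^TJ,\qquad J^TC'-(J')^TC=-\mathrm{Id}.
\end{equation}
The first identity says that $U$ is symmetric.

\begin{lemma}\label{lem:hessian}
Let $(x,y)\in\cR$, and write $\xi=\xi_0e+\xi^\perp$ with $\xi^\perp\in e^\perp$. Then
\begin{equation}\label{eq:A}
A(p)(\xi,\xi)=-\phi''(\ell)\,\xi_0^2+\tau\,\langle S(\ell)\xi^\perp,\xi^\perp\rangle .
\end{equation}
Moreover,
\begin{equation}\label{eq:Sprime}
S'=-J^{-1}J^{-T},\qquad S''=2J^{-1}UJ^{-T}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla^2_xc=-\phi''\,d_x\ell\otimes d_x\ell-\phi'\,\nabla_x^2\ell$. Differentiating the eikonal equation gives $\nabla^2_x\ell(e,\cdot)=0$. For $\xi\in e^\perp$, the Jacobi field with $V(0)=\xi$ and $V(\ell)=0$ is $V=(C-JS(\ell))\xi$. By the second variation formula,
\[
-\nabla^2_x\ell(\xi,\xi)=\int_0^\ell\big(|V'|^2-\langle RV,V\rangle\big)\,dt=-\langle V'(0),V(0)\rangle=\langle S(\ell)\xi,\xi\rangle .
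\]
This proves \eqref{eq:A}. Next, by \eqref{eq:wronskian},
\[
J^TJS'=J^TC'-J^TJ'J^{-1}C=J^TC'-(J')^TC=-\mathrm{Id},
\]
so $S'=-(J^TJ)^{-1}$. Since $(J^TJ)'=2J^TJ'$, a second differentiation gives
\[
S''=2(J^TJ)^{-1}J^TJ'(J^TJ)^{-1}=2J^{-1}UJ^{-T}. \qedhere
\]
\end{proof}

\section{The Focusing Inequality}\label{sec:radial}

Define
\[
\kappa=\frac{2\phi''}{\phi'}-\frac{\phi'''}{\phi''}.
\]
For $\phi=\ell^q/q$ we have $\kappa=q/\ell$.

\begin{proposition}\label{prop:radial}
Let $(x,y)\in\cR$ and $\xi\in e^\perp$, and put $w=J(\ell)^{-T}\xi$. Then
\[
\fS(\xi,e)=\frac{\phi'(\ell)}{\phi''(\ell)^2}\,\big\langle\big(\kappa(\ell)-2U(\ell)\big)w,w\big\rangle .
\]
Consequently, if \textup{(A3w)} holds at $(x,y)$, then
\begin{equation}\label{eq:focusing}
2U(\ell)\leq\kappa(\ell)\,\mathrm{Id}.
\end{equation}
\end{proposition}

\begin{proof}
Since $p+se=(\tau+s)e$, varying $p$ in the direction $e$ moves the target along $\gamma$. By \eqref{eq:A}, we must differentiate $\tau\langle S(\lambda(\tau))\xi,\xi\rangle$ twice in $\tau$. Using \eqref{eq:Sprime},
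\begin{align*}
-\fS(\xi,e)&=(2\lambda'+\tau\lambda'')\langle S'\xi,\xi\rangle+\tau(\lambda')^2\langle S''\xi,\xi\rangle\\
&=-(2\lambda'+\tau\lambda'')|w|^2+2\tau(\lambda')^2\langle Uw,w\rangle .
\end{align*}
Now $\tau=\phi'$, $\lambda'=1/\phi''$ and $\lambda''=-\phi'''/(\phi'')^3$. Hence $\tau(\lambda')^2=\phi'/(\phi'')^2$ and $2\lambda'+\tau\lambda''=\tau(\lambda')^2\kappa$, which gives the formula. The inequality follows because $w$ ranges over all of $e^\perp$.
\end{proof}

We draw two consequences. The first holds for every cost in our class.

\begin{corollary}\label{cor:short}
Let $\gamma$ be a future directed unit speed timelike geodesic. There is a sequence $t_j\downarrow0$ such that $(\gamma(0),\gamma(t_j))\in\cR$ and \textup{(A3w)} fails at each of these pairs.
\end{corollary}

\begin{proof}
Otherwise \eqref{eq:focusing} holds for all $t$ in an interval $(0,\varepsilon]$. Put $\psi=1/\phi'$. Then $\psi>0$, $\psi'>0$ and $\kappa=-(\log\psi')'$. Also $\operatorname{tr}U=(\log\det J)'$. The trace of \eqref{eq:focusing} therefore says that
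\[
\psi'\,(\det J)^{2/(n-1)}
\]
is nonincreasing on $(0,\varepsilon]$. Since $\det J=t^{n-1}(1+o(1))$, we get $\psi'(t)\geq c_0t^{-2}$ near $0$ for some $c_0>0$. Integrating, we find $\psi(t)\to-\infty$ as $t\downarrow0$, which contradicts $\psi>0$.
\end{proof}

\begin{corollary}\label{cor:comparison}
Let $\phi=\ell^q/q$ with $0<q<1$, and let $(x,y)\in\cR$. If $R\leq K\,\mathrm{Id}$ along the maximizing geodesic and $K\ell^2<\ell_q^2$, then \textup{(A3w)} fails at $(x,y)$.
\end{corollary}

\begin{proof}
We may replace $K$ by $\max\{K,0\}$. Let $k(t)=\sqrt K\cot(\sqrt K\,t)$, with $k(t)=1/t$ if $K=0$. This function is smooth on $(0,\ell]$ and satisfies $k'+k^2+K=0$. Given $w\in e^\perp$, let $V$ be the Jacobi field with $V(0)=0$ and $V(\ell)=w$. Then
\begin{align*}
\langle U(\ell)w,w\rangle&=\int_0^\ell\big(|V'|^2-\langle RV,V\rangle\big)\,dt\geq\int_0^\ell\big(|V'|^2-K|V|^2\big)\,dt\\
&=\int_0^\ell\big(|V'-kV|^2+(k|V|^2)'\big)\,dt\geq k(\ell)|w|^2 .
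\end{align*}
The function $t\cot t$ is strictly decreasing on $(0,\pi)$, with limit $1$ at $0$. Since $\sqrt K\,\ell<\ell_q$, it follows that $2\ell k(\ell)>q$. Thus $2U(\ell)>(q/\ell)\,\mathrm{Id}$, and \eqref{eq:focusing} is violated.
\end{proof}

\section{Discontinuous Optimal Maps}\label{sec:disc}

The main result of this section is the following version of Loeper's theorem \cite{Lo}.

\begin{proposition}\label{prop:disc}
Let $(X,Y)$ be admissible. If \textup{(A3w)} fails at a pair $(\bar x,\bar y)$ of interior points, then $(X,Y)$ is irregular.
\end{proposition}

Granting this for the moment, we can prove our first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Choose a timelike geodesic starting in the given open set. By Corollary \ref{cor:short}, the set contains points $\bar x,\bar y$ with $(\bar x,\bar y)\in\cR$ at which (A3w) fails. By Lemma \ref{lem:balls}, small balls about these points form a convex admissible pair. It is irregular by Proposition \ref{prop:disc}.
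\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Combine Corollary \ref{cor:comparison} with Proposition \ref{prop:disc}.
\end{proof}

\subsection{A Target Consisting of Two Points}

We now work under the hypotheses of Proposition \ref{prop:disc}. Let $\bar p=-d_xc(\bar x,\bar y)$, and choose $\xi,\eta$ with $g(\xi,\eta)=0$ and $\fS(\xi,\eta)<0$. Both vectors are nonzero. From here on we regard $\bar p$ and $\eta$ as covectors.

After replacing $\eta$ by a small multiple, we can arrange two things. First, for $|s|\leq1$ there is a point $y_s\in Y$ with
\[
-d_xc(\bar x,y_s)=\bar p+s\eta .
\]
Second, the function $a(s)=A(\bar p+s\eta)(\xi,\xi)$ is strictly convex on $[-1,1]$. Define
\[
m_s(x)=c(\bar x,y_s)-c(x,y_s),\qquad u_0=\max\{m_{-1},m_1\}.
\]

\begin{claim}\label{claim:above}
There is a point $x'\in X$ with $m_0(x')>u_0(x')$.
\end{claim}

\begin{proof}
The function $m_1-m_{-1}$ vanishes at $\bar x$, where its differential is $2\eta$. Since $\eta(\xi)=0$, its zero set contains a smooth curve $x(t)$ with $x(0)=\bar x$ and $\dot x(0)=\xi$. Along this curve,
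\[
m_0-u_0=m_0-\tfrac12(m_{-1}+m_1).
\]
The function on the right vanishes to first order at $\bar x$. Its Hessian there, evaluated on $(\xi,\xi)$, equals $\frac12(a(-1)+a(1))-a(0)>0$. So we may take $x'=x(t)$ for any small $t\neq0$.
\end{proof}

Let $\mu$ have a smooth positive density on $X$. By the twist condition, $d(m_1-m_{-1})$ vanishes nowhere on $X$, so the set $\{m_1=m_{-1}\}$ is null. Define $T_0=y_1$ where $m_1>m_{-1}$ and $T_0=y_{-1}$ elsewhere, and put $\nu_0=(T_0)_\#\mu$. We have
\[
u_0(x)-c(\bar x,y_{\pm1})+c(x,y_{\pm1})\geq0\quad\text{on }X,
\]
with equality on the graph of $T_0$. Hence $T_0$ is the optimal map from $\mu$ to $\nu_0$.

\subsection{Persistence of the Jump}

\begin{claim}\label{claim:persist}
There is a weak neighborhood $\mathcal U$ of $(\mu,\nu_0)$ with the following property. If $(\mu',\nu')\in\mathcal U$ and $\mu'$ has a positive density, then the potential $u$ in \eqref{eq:potentials} is nondifferentiable on a set of positive $\mathcal H^{n-1}$ measure in the interior of $X$.
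\end{claim}

\begin{proof}
Suppose not. Then there are $(\mu_j,\nu_j)\to(\mu,\nu_0)$ with potentials $(u_j,v_j)$ such that the set $\Sigma_j$ of interior points where $u_j$ is not differentiable has $\mathcal H^{n-1}(\Sigma_j)=0$. Normalize by $u_j(\bar x)=0$.

We first identify the limit. Along a subsequence, $(u_j,v_j)$ converges uniformly to a Lipschitz pair $(u_\infty,v_\infty)$, and the optimal couplings converge weakly to a coupling $\pi$ of $\mu$ and $\nu_0$. We have $u_\infty+v_\infty+c\geq0$, with equality $\pi$-almost everywhere. Thus $\pi$ is optimal, and by uniqueness it is induced by $T_0$. At almost every $x$ we conclude that
\[
du_\infty(x)=-d_xc(x,T_0(x))=du_0(x).
\]
The interior of $X$ is connected and both functions vanish at $\bar x$, so $u_\infty=u_0$.

Next, we work in coordinates and choose a vector $\zeta$ with $\eta(\zeta)=1$. Then
\[
u_0(\bar x+t\zeta)-t\,\bar p(\zeta)=|t|+O(t^2).
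\]
Fix $r>0$ so small that the segment $\bar x+[-r,r]\zeta$ lies in the interior of $X$ and this function has its only minimum on $[-r,r]$ at $t=0$. The projection of $\Sigma_j$ along $\zeta$ onto a transverse hyperplane has measure zero. So there are points $z_j\to\bar x$ such that the segments $z_j+[-r,r]\zeta$ miss $\Sigma_j$.

Let $t_j$ minimize $u_j(z_j+t\zeta)-t\,\bar p(\zeta)$ over $[-r,r]$. By uniform convergence, $t_j\to0$. Put $x_j=z_j+t_j\zeta$. For large $j$, the function $u_j$ is differentiable at $x_j$ and
\begin{equation}\label{eq:middle}
du_j(x_j)(\zeta)=\bar p(\zeta).
\end{equation}
Let $y^j\in Y$ be a maximizer in the formula \eqref{eq:potentials} for $u_j(x_j)$, and pass to a subsequence with $y^j\to y^*$. For all $x\in X$ we have
\[
u_j(x)\geq u_j(x_j)+c(x_j,y^j)-c(x,y^j).
\]
In the limit this becomes
\begin{equation}\label{eq:support}
u_0(x)\geq c(\bar x,y^*)-c(x,y^*),
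\end{equation}
with equality at $\bar x$.

Set $p^*=-d_xc(\bar x,y^*)$. Taking one-sided derivatives in \eqref{eq:support} gives
\[
p^*(\zeta')\leq\bar p(\zeta')+|\eta(\zeta')|\quad\text{for all vectors }\zeta'.
\]
Hence $p^*=\bar p+s\eta$ for some $|s|\leq1$. On the other hand, \eqref{eq:foc} and \eqref{eq:middle} give $p^*(\zeta)=\bar p(\zeta)$, so $s=0$. By the twist condition, $y^*=y_0$. Now \eqref{eq:support} says that $u_0\geq m_0$ on $X$, contradicting Claim \ref{claim:above}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Measures with smooth positive densities are weakly dense among probability measures on $Y$. Taking $\mathcal U$ open in Claim \ref{claim:persist}, we can choose such a measure $\nu$ with $(\mu,\nu)\in\mathcal U$.

Let $(\mu',\nu')\in\mathcal U$, where $\mu'$ has a positive density, and let $u$ and $T$ be its potential and optimal map. Suppose that some representative of $T$ is continuous at an interior point $x$. By \eqref{eq:foc}, $du$ then agrees almost everywhere with a function that is continuous at $x$. Since $u$ is Lipschitz, it is differentiable at $x$. Thus $T$ is discontinuous at every point of the set provided by Claim \ref{claim:persist}.
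\end{proof}

\begin{remark}
In Theorems \ref{thm:main1} and \ref{thm:main2} one can take $\eta$ parallel to $e$. The points $y_{\pm1}$ then lie on a single geodesic through $\bar x$, and the interface $\{m_1=m_{-1}\}$ is spacelike near $\bar x$. The quantity that jumps across it at $\bar x$ is the proper time of flight.
\end{remark}

\section{Constant Curvature and Regularity}\label{sec:constant}

We now show that in constant curvature the focusing inequality is the only obstruction. For $\eta\in T_xM$ we write $\eta=\eta_0e+\eta^\perp$, as we did for $\xi$.

\subsection{The Full Tensor}

Suppose that $M$ has constant tidal curvature. Then $S$ is a scalar, and it is the same function of $\ell$ along every geodesic. Define functions of $\tau$ by
\[
a=\tau S(\lambda(\tau)),\qquad b=-\phi''(\lambda(\tau)),\qquad F=\frac{a+b}{\tau^2}.
\]
Formula \eqref{eq:A} becomes
\begin{equation}\label{eq:Aconst}
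A(p)(\xi,\xi)=a(\tau)\,g(\xi,\xi)+F(\tau)\,g(p,\xi)^2 .
\end{equation}

\begin{lemma}\label{lem:four}
If $g(\xi,\eta)=0$, then
\[
\fS(\xi,\eta)=\alpha\,\eta_0^2|\xi^\perp|^2+\beta\,|\eta^\perp|^2|\xi^\perp|^2+\rho\,|\eta^\perp|^2\xi_0^2+\delta\,\eta_0^2\xi_0^2,
\]
where primes denote derivatives in $\tau$ and
\begin{align*}
\alpha&=-a'', & \rho&=\frac{b'}{\tau}-\frac{2(a+b)}{\tau^2},\\
\beta&=\frac{a'}{\tau}, & \delta&=-b''+\frac{4(a'+b')}{\tau}-\frac{6(a+b)}{\tau^2}.
\end{align*}
\end{lemma}

\begin{proof}
The length of $p+s\eta$ is $\big((\tau+s\eta_0)^2-s^2|\eta^\perp|^2\big)^{1/2}$. So for any function $f$ of the length,
\begin{equation}\label{eq:second}
-\frac{d^2}{ds^2}\Big|_{s=0}f=-f''\eta_0^2+\frac{f'}{\tau}|\eta^\perp|^2 .
\end{equation}
Since $g(\xi,\eta)=0$, the quantity $g(p+s\eta,\xi)=-\tau\xi_0$ does not depend on $s$. Applying \eqref{eq:second} to \eqref{eq:Aconst} gives
\begin{align*}
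\fS(\xi,\eta)={}&\Big(-a''\eta_0^2+\frac{a'}{\tau}|\eta^\perp|^2\Big)\big(|\xi^\perp|^2-\xi_0^2\big)\\
&+\big(-\tau^2F''\eta_0^2+\tau F'|\eta^\perp|^2\big)\xi_0^2 .
\end{align*}
It remains to substitute
\begin{align*}
\tau F'&=\frac{a'+b'}{\tau}-\frac{2(a+b)}{\tau^2},\\
\tau^2F''&=a''+b''-\frac{4(a'+b')}{\tau}+\frac{6(a+b)}{\tau^2}. \qedhere
\end{align*}
\end{proof}

\subsection{Anti-de Sitter Space}

\begin{proposition}\label{prop:ads}
Suppose that $M$ has constant tidal curvature $1$, and let $\phi=\ell^q/q$ with $0<q<1$. Then \textup{(A3w)} holds at $(x,y)\in\cR$ if and only if $\ell(x,y)\geq\ell_q$. If $\ell(x,y)>\ell_q$, then $\fS(\xi,\eta)>0$ for all nonzero orthogonal vectors $\xi$ and $\eta$.
\end{proposition}

\begin{proof}
Necessity is Corollary \ref{cor:comparison}. For sufficiency, note that $\ell<\pi$ on $\cR$, because there are no conjugate points, and that $S=\cot\ell$. Put
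\[
m=1-q\in(0,1),\qquad D=q-2\ell\cot\ell .
\]
Then $D\geq0$ exactly when $\ell\geq\ell_q$, and $D>0$ exactly when $\ell>\ell_q$. Since $\tau=\ell^{-m}$, we have $\tau\frac{d}{d\tau}=-\frac{\ell}{m}\frac{d}{d\ell}$. We compute
\begin{align*}
\frac a\tau&=\cot\ell, & a'&=\cot\ell+\frac{\ell}{m\sin^2\ell}, & \tau a''&=-\frac{\ell D}{m^2\sin^2\ell},\\
\frac b\tau&=\frac m\ell, & b'&=\frac{m+1}{\ell}, & \tau b''&=\frac{m+1}{m\ell}.
\end{align*}
The first three coefficients in Lemma \ref{lem:four} are therefore given by
\[
\tau\alpha=\frac{\ell D}{m^2\sin^2\ell},\qquad
\tau\beta=\frac{\ell+m\sin\ell\cos\ell}{m\sin^2\ell},\qquad
\tau\rho=\frac D\ell .
\]
For the fourth we find
\begin{align*}
\tau\delta&=\frac{4\ell}{m\sin^2\ell}-2\cot\ell+\frac1\ell\Big(3-2m-\frac1m\Big)\\
&=\frac1\ell\Big(D+\frac{4\ell^2}{m\sin^2\ell}+2-m-\frac1m\Big)
\geq\frac1\ell\Big(D+\frac3m+2-m\Big),
\end{align*}
where we used $\sin\ell\leq\ell$.

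We always have $\beta>0$, since $m|\sin\ell\cos\ell|<\ell$. If $D\geq0$, then $\alpha,\rho\geq0$ and $\delta>0$, so (A3w) holds. If $D>0$, then all four coefficients are positive, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Clearly (ii) implies (i). If (iii) fails, then by continuity $K\ell^2<\ell_q^2$ at a pair of interior points. The pair $(X,Y)$ is then irregular by Theorem \ref{thm:main2}, so (i) fails.

Finally, assume (iii). Then $K>0$. Rescaling the metric multiplies the cost by a constant and preserves $K\ell^2$, so we may take $K=1$. By Proposition \ref{prop:ads}, (A3w) holds on $X\times Y$. Theorem \ref{thm:TW} now gives (ii).
\end{proof}

We close with two examples. The first shows that condition (iii) can be met.

\begin{example}\label{ex:ads}
The spacetime $(-\pi/2,\pi/2)\times\mathbb H^{n-1}$ with metric
\[
-dt^2+\cos^2t\;g_{\mathbb H^{n-1}}
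\]
is a globally hyperbolic region of anti-de Sitter space, with tidal curvature $1$. The $t$-lines are maximizing, so the points $(-t_0,z)$ and $(t_0,z)$ form a pair in $\cR$ with $\ell=2t_0$. By Lemma \ref{lem:balls}, small balls about them form a convex admissible pair. If $2t_0>\ell_q$, all optimal maps between smooth positive densities on these balls are smooth. If $2t_0\leq\ell_q$, the pair is irregular.
\end{example}

The second example shows that, for general $\phi$, the failure in Theorem \ref{thm:main1} may be confined to short range, even in flat space.

\begin{example}
In Minkowski space, suppose that $\phi(\ell)=\sqrt{\ell^2-1}$ for $\ell\geq2$, and extend $\phi$ to $(0,\infty)$ with $\phi'>0>\phi''$. For $\ell>2$ we have $a=\sqrt{\tau^2-1}$ and $b=a^3$, so $F=a$. By \eqref{eq:Aconst} and \eqref{eq:second},
\[
\fS(\xi,\eta)=\Big(\frac{\eta_0^2}{a^3}+\frac{|\eta^\perp|^2}{a}\Big)\big(|\xi^\perp|^2+a^2\xi_0^2\big)\geq0 .
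\]
By Theorem \ref{thm:TW}, optimal maps between smooth positive densities are smooth on every convex admissible pair on which $\ell>2$. After rescaling, the number $2$ can be replaced by any prescribed positive number. By Theorem \ref{thm:main1}, it cannot be replaced by $0$.
\end{example}

\end{document}
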